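\documentclass[12pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,bm}
\usepackage{algorithm,algorithmic,enumerate}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{assumpE}{Assumption E}
\newtheorem*{assumpV}{Assumption V}
\newtheorem*{assumpL}{Assumption L}
\numberwithin{algorithm}{section}
\floatname{algorithm}{Procedure}

\newcommand{\eps}{\varepsilon}
\newcommand{\prob}{\mathsf{P}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Op}{O_{\prob}}
\newcommand{\Y}{\bm{Y}_{\!n}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\toP}{\xrightarrow{\prob}}
\newcommand{\toD}{\xrightarrow{\mathsf{D}}}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\osc}{osc}
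\allowdisplaybreaks

\title{\bf Changepoint Detection under Stationarity Alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Changepoint tests are calibrated by limit theorems, so they rest on conditions on dependence and tails that can hardly be verified. Without such conditions, the testing problem is regarded as unsolvable. We show that it can be solved for all sample sizes outside an arbitrarily sparse set. The critical value is the largest subsampling quantile over a range of block lengths, plus a vanishing margin. For any statistic and any stationary process, the sample sizes $n\le N$ at which the level is exceeded by more than the margin have an explicitly bounded sum of reciprocals. The bound depends on neither the process nor the statistic and can be made to diverge as slowly as desired. No mixing, moments, or limit distribution are required. With a self-normalized statistic, we obtain a test for a change in mean that is consistent for all integrable ergodic errors. In standard short memory, long memory, and heavy-tailed models, the same test is asymptotically exact and has the local power of the test with the true critical value. A variant allows for a time-varying variance in these models. Another statistic detects every change in the law of an ergodic process. The result is sharp: for any consistent test, the above sum diverges for some stationary errors.
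\end{abstract}

\section{Main goals}

Whether the mean of a time series has changed is usually decided by comparing a CUSUM-type statistic with a quantile of its limit distribution. Much effort has gone into freeing this comparison from unknown quantities. \emph{Ratio} and \emph{self-normalized statistics} \citep{HHH2008,SZ2010} remove the long-run variance. \citet{PW2018} joined self-normalization with the wild bootstrap and thereby removed a time-varying variance as well. They closed by pointing to long range dependent and heavy-tailed errors, for which the limit distribution is different again.

The largest nuisance parameter is thus still present: the \emph{kind of process} that generates the errors. Each procedure is justified for a class of processes with a particular limit behavior, and a single series does not certify membership in that class. Dropping all such restrictions appears hopeless. In arbitrary stationary ergodic data, changepoints that are known to exist can be located \citep{RR2010,KR2016}. Deciding whether there is one, however, ``admits no solution'' \citep[Section~1.3]{Ryabko2019}; see also \citet{Ryabko2010}.

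The aim of this paper is to show that this obstruction concerns only \emph{very few sample sizes}, and that protection against it costs no asymptotic power in the classical models. We measure a set of sample sizes by the sum of their reciprocals, so that $\{1,\ldots,N\}$ has measure about $\log N$. We construct a consistent test whose level fails, for \emph{any stationary errors}, only on a set of measure $(\log N)^{o(1)}$. This order can be replaced by any prescribed divergent one, but for no consistent test by a constant. The tool is a general inequality for subsampling, which holds for every statistic and is not tied to changepoints.

The closest procedures are based on \emph{subsampling} with one block length. The theory of \citet{PR1994} requires strong mixing and convergence in distribution. \citet{BW2018} and \citet{BT2017} replaced mixing by Gaussian subordination with long memory, and the former applied this to a self-normalized changepoint test. \citet{Shao2011} treated long memory through the fractional Brownian limit. In another direction, \citet{Zhou2013} and \citet{HM2026} allow the dependence to vary in time, which we do not, but they need a Gaussian approximation. To our knowledge, no earlier consistent changepoint test has a level guarantee for all stationary processes. The idea that an arbitrary sequence must behave regularly at most time scales is familiar from selective prediction \citep{Drucker2013,QV2019}, where the mean over a randomly chosen window is predicted. Here we need a one-sided bound for quantiles, with the exact constant $\alpha$, at all but boundedly many scales. It comes from a stopping time argument (Lemma~\ref{lem:key}).

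Section~\ref{sec:model} introduces the model, the statistics, and the critical values. Section~\ref{sec:main} contains the assumptions and the theorems, and Section~\ref{sec:con} discusses their limitations. All proofs are collected in the appendix.

\section{Stochastic model and methods}\label{sec:model}

\subsection{Changepoint model}

As in \citet{PW2018}, we observe $\Y=(Y_{n,1},\ldots,Y_{n,n})$ with
\begin{equation}\label{eq:model}
Y_{n,k}=\mu+\delta_n\ind\{k>\tau_n\}+\sigma(k/n)\eps_k,\quad k=1,\ldots,n,
\end{equation}
where $\{\eps_k\}_{k\in\mathbb{Z}}$ is stationary (always in the strict sense) and $\sigma$ is a positive function. The hypotheses are
\[
\mathcal{H}_0:\delta_n=0\quad\mbox{versus}\quad\mathcal{H}_1:\delta_n\neq0,\ 0<\tau_n<n.
\]
For constant $\sigma$, the null hypothesis makes $\Y$ the initial stretch of one stationary sequence.

We also test this last property against a change in the \emph{law of the process}. The alternative $\mathcal{H}_1'$ states that there are $0=\zeta_0<\cdots<\zeta_R=1$ and stationary ergodic laws $P_1,\ldots,P_R$, not all equal, such that the observations with $[n\zeta_{i-1}]<k\le[n\zeta_i]$ form a stretch of a process with law $P_i$. The segments may depend on each other in any way. Here $[\cdot]$ is the integer part.

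\subsection{Test statistics}

For $x=(x_1,\ldots,x_b)$ with mean $\bar x$ and cumulative sums $V(k)=x_1+\cdots+x_k$, let
\[
C_x(i,j):=\max_{i\le k\le j}\Big|V(k)-V(i)-\frac{k-i}{j-i}\{V(j)-V(i)\}\Big|,\qquad C(x):=C_x(0,b).
\]
We use the conventions $0/0=0$ and $c/0=\infty$ for $c>0$. Define
\[
\mathscr{Q}(x):=\max_{0\le k\le b}\frac{|V(k)-\frac kbV(b)|}{C_x(0,k)+C_x(k,b)}
\quad\mbox{and}\quad
\mathscr{P}(x):=\frac{C(x)}{\sum_{k=1}^b|x_k-\bar x|}\in[0,1/2].
\]
The first of these is the supremum-type self-normalized statistic of \citet{PW2018}. With $h(u):=u/(2+2u)$ and $h(\infty):=1/2$, our \emph{statistic for a change in mean} is
\[
\mathscr{M}(x):=h(\mathscr{Q}(x))+\mathscr{P}(x)\in[0,1].
\]
It is invariant under shifts and changes of scale. The term $\mathscr{P}$ is negligible under the null hypothesis and under local alternatives. Its role is to secure consistency when $\mathscr{Q}$ is not tight.

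For $\mathcal{H}_1'$, enumerate as $f_1,f_2,\ldots$ the indicators of the sets $\prod_{l=1}^d(-\infty,u_l]$ with $d\ge1$ and rational $u_l$, and let $d_i$ be the number of arguments of $f_i$. The \emph{statistic for a change in law} is a CUSUM version of the empirical distributional distance used by \citet{RR2010},
\[
\mathscr{D}(x):=\frac1b\sum_{i:\,d_i\le b}2^{-i}\,C\Big(\big(f_i(x_k,\ldots,x_{k+d_i-1})\big)_{k=1}^{b-d_i+1}\Big)\in[0,1].
\]

\subsection{Critical values}

Fix a level $\alpha\in(0,1)$ and non-decreasing integer sequences $K_n\to\infty$ and $L_n\to\infty$ with $K_n\ge1$ and $2\le L_n=O(\log n)$. They may diverge \emph{arbitrarily slowly}, and they are not adapted to the process. The block lengths are obtained by halving the sample size repeatedly:
\[
\B_n:=\big\{b=[n2^{-l}]:\ l\in\mathbb{N},\ L_n\le b\le n/L_n\big\}.
\]
By a statistic $T$ we mean a measurable function of samples of every finite length. Procedure~\ref{alg} describes the test. For the finitely many $n$ with $\B_n=\emptyset$, the maximum in it is set to one.

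\begin{algorithm}[!htb]
\caption{Subsampling over all scales}\label{alg}
\begin{algorithmic}[1]
\REQUIRE Observations $\Y$, a statistic $T$ with values in $[0,1]$, and the level $\alpha$
\FOR{$b\in\B_n$}
\STATE evaluate $T(Y_{n,s+1},\ldots,Y_{n,s+b})$ for $s=0,\ldots,n-b$
\STATE let $\hat q_{n,b}$ be the smallest number exceeded by at most $\alpha(n-b+1)$ of these values
\ENDFOR
\STATE set $\hat c_n:=\max_{b\in\B_n}\hat q_{n,b}+1/K_n$
\STATE reject if $T(\Y)>\hat c_n$
\end{algorithmic}
\end{algorithm}

\section{Main results}\label{sec:main}

\subsection{Assumptions}

The level guarantee will need nothing but stationarity. For consistency in model~\eqref{eq:model}, we use the following two conditions.

\begin{assumpE}
$\{\eps_k\}$ is ergodic, $\E\eps_1=0$, and $0<\nu:=\E|\eps_1|<\infty$.
\end{assumpE}

\begin{assumpV}
$\sigma$ has bounded variation on $[0,1]$ and $\inf\sigma>0$.
\end{assumpV}

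The third assumption serves only to show that the test is exact in regular situations. The procedure does not use $a_n$, $H$, or $Z$. The space $\mathsf{D}[0,1]$ carries the Skorokhod ($J_1$) metric.

\begin{assumpL}
There is a sequence $a_n$, regularly varying with index $H\in(0,1)$, such that the processes $Z_{b,s}(t):=a_b^{-1}\sum_{j=1}^{[bt]}\eps_{s+j}$ and the errors satisfy:
\begin{enumerate}[(i)]
\item $Z_{b,0}$ converges weakly in $\mathsf{D}[0,1]$, as $b\to\infty$, to a process $Z$ that has no fixed discontinuities and, almost surely, infinite variation on every interval;
\item for each bounded Lipschitz function $\varphi$ on $\mathsf{D}[0,1]$,
\[
\max_{b\in\B_n}\Big|\frac1{n-b+1}\sum_{s=0}^{n-b}\varphi(Z_{b,s})-\E\varphi(Z_{b,0})\Big|\toP0;
\]
\item $\E\big|n^{-1}\sum_{k=1}^n|\eps_k|-\nu\big|=O(1/\log n)$.
\end{enumerate}
\end{assumpL}

\begin{proposition}[Examples]\label{prop:ex}
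Parts (ii) and (iii) of Assumption~L hold in both of the following cases.
\begin{enumerate}[(a)]
\item The strong mixing coefficients of $\{\eps_k\}$ are $O(k^{-\gamma})$ for some $\gamma>0$, and $\E|\eps_1|^p<\infty$ for some $p>1$.
\item $\eps_k=\sum_{j\ge0}\psi_j\xi_{k-j}$ with $\psi_j\sim j^{H-1-1/p}$, $1/p<H<1$, and $a_n=n^H$. The $\xi_k$ are i.i.d.\ and either centered with finite variance ($p=2$) or symmetric $p$-stable ($1<p<2$).
\end{enumerate}
\end{proposition}

Part (i) is a classical invariance principle in the usual models. For the mixing errors of \citet{PW2018}, $Z$ is a multiple of a Wiener process. For centered i.i.d.\ errors attracted to a stable law with index in $(1,2)$, it is a stable L\'evy process \citep{Sk1957}. In case (b), it is a fractional Brownian motion \citep{Dav1970} or a linear fractional stable motion \citep{Ast1983}.

\subsection{Level and consistency}

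The following theorem is the main result.

\begin{theorem}[Under the null]\label{thm:null}
Let $\{X_k\}$ be any stationary sequence with values in any measurable space, and let $T$ be any statistic with values in $[0,1]$. Denote by $\pi_n$ the probability that Procedure~\ref{alg} rejects for the sample $(X_1,\ldots,X_n)$, and put $\mathcal{E}:=\{n:\pi_n>\alpha+1/K_n\}$. Then, for every $N\ge1$,
\begin{equation}\label{eq:main}
\sum_{n\in\mathcal{E},\,n\le N}\frac1n\ \le\ g_N:=\big\lceil\log_2(4K_NL_N)\big\rceil\,\big(2K_N^2\big)^{K_N}.
\end{equation}
\end{theorem}

The bound is non-asymptotic and uniform in the process, the statistic, and the level. For $K_n=O(\sqrt{\log\log n})$, it gives $g_N=(\log N)^{o(1)}$. In particular, $\mathcal{E}$ has logarithmic density zero, and
\begin{equation}\label{eq:mean}
\frac1{\log N}\sum_{n\le N}\frac{(\pi_n-\alpha)^+}{n}\to0
\end{equation}
uniformly over all stationary processes. With slower sequences $K_n$ and $L_n$, the bound $g_N$ diverges more slowly than any given sequence tending to infinity.

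The theorem does not claim that subsampling estimates the law of the statistic, which may change erratically with $n$. The reason for it is rather that every sample is, by stationarity, a typical block of a longer sample. If rejections were too frequent at many scales, the subsampling quantiles of the longer samples would register this and prevent further rejections.

The power statement has no exceptional sample sizes and holds however slowly $K_n$ and $L_n$ grow.

\begin{theorem}[Under the alternative]\label{thm:alt}
\hfill
\begin{enumerate}[(a)]
\item Let Assumptions E and V hold, $\delta_n\equiv\delta\neq0$, and $\tau_n=[n\zeta]$ with $\zeta\in(0,1)$. For $T=\mathscr{M}$, we have $\prob\big(\mathscr{M}(\Y)>\max\{\hat c_n,1/2\}\big)\to1$.
\item Under $\mathcal{H}_1'$ and for $T=\mathscr{D}$, we have $\prob\big(\mathscr{D}(\Y)>\hat c_n\big)\to1$.
\end{enumerate}
\end{theorem}

Theorems~\ref{thm:null} and~\ref{thm:alt}(b) solve the detection problem for stationary ergodic processes up to the set $\mathcal{E}$, with any finite number of changes and without moment conditions.

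\subsection{Exactness and heteroscedasticity}

From now on, $\hat c_n$ refers to $T=\mathscr{M}$. If $\sigma$ is not constant, short blocks do not reproduce its shape, so we impose an estimate of the shape on them. Divide $(0,1]$ into $m_n:=\lceil\log L_n\rceil$ cells $J_i:=((i-1)/m_n,i/m_n]$, and assign observation $k$ to the cell containing $k/n$. Let $e_k$ be $Y_{n,k}$ minus the mean of the observations in its cell. Let $\hat\sigma$ be the step function that equals, on each cell, the mean of the $|e_k|$ in that cell, with $\hat\sigma(0):=\hat\sigma(0+)$. Define $\hat q^\star_{n,b}$ as in Procedure~\ref{alg}, but from the values
\[
h\Big(\mathscr{Q}\big(\hat\sigma(1/b)e_{s+1},\ \hat\sigma(2/b)e_{s+2},\ \ldots,\ \hat\sigma(1)e_{s+b}\big)\Big),\quad s=0,\ldots,n-b,
\]
and put $\hat c_n^\star:=\max_{b\in\B_n}\hat q^\star_{n,b}\le1/2$.

For $z\in\mathsf{D}[0,1]$, let $C_z(s,t)$ be the uniform distance on $[s,t]$ between $z$ and its chord, and let
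\[
\mathscr{S}(z):=\sup_{0\le t\le1}\frac{|z(t)-tz(1)|}{C_z(0,t)+C_z(t,1)}.
\]
Write $Z_v(t):=\int_{(0,t]}v\,\mathrm{d}Z$ for the pathwise integral defined in the appendix, so that $Z_1=Z$.

\begin{theorem}[Under a limit theorem]\label{thm:exact}
Let Assumptions E, V, and L hold, let $\delta_n$ be bounded, and let $\tau_n=[n\zeta]$ with $\zeta\in(0,1)$. Suppose that $\mathscr{S}(Z)$ and $\mathscr{S}(Z_\sigma)$ have unique $(1-\alpha)$-quantiles $q_1$ and $q_\sigma$. Then
\[
\hat c_n\toP h(q_1)\quad\mbox{and}\quad\hat c_n^\star\toP h(q_\sigma).
\]
If $n\delta_n/a_n\to\gamma\in\R$, then $\mathscr{M}(\Y)\toD h\big(\mathscr{S}(Z_\sigma+\gamma(\cdot-\zeta)^+)\big)$. If $n|\delta_n|/a_n\to\infty$, then $\prob\big(\mathscr{M}(\Y)>\max\{\hat c_n,\hat c_n^\star\}\big)\to1$.
\end{theorem}

Suppose, as is customary in subsampling, that the limit laws have no atom at the critical point. For constant $\sigma$, we have $q_\sigma=q_1$. Procedure~\ref{alg} then has asymptotic size exactly $\alpha$, along \emph{all} sample sizes. Its local power equals that of the test that compares $\mathscr{Q}(\Y)$ with the true quantile. For general $\sigma$, the same is true for the critical value $\hat c_n^\star$. This covers heteroscedasticity together with long memory and heavy tails.

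One need not choose between the two critical values. The test based on $\max\{\hat c_n,\hat c_n^\star\}$ obeys~\eqref{eq:main} for arbitrary stationary errors and constant $\sigma$. It has asymptotic level at most $\alpha$ in the setting just described, and it is consistent by Theorem~\ref{thm:alt}(a).

\subsection{Small changes without a limit theorem}

Theorem~\ref{thm:alt} concerns fixed changes. Shrinking changes can also be detected under arbitrary errors, at the price of a larger exceptional set, because self-normalization works at most scales \emph{without any invariance principle}.

\begin{theorem}[Tightness at most scales]\label{thm:tight}
Let $\sigma\equiv1$, and let $\{\eps_k\}$ be stationary with $\E|\eps_1|<\infty$. Under $\mathcal{H}_0$ and for every $R>2$,
\[
\limsup_{N\to\infty}\frac1{\log N}\sum_{n\le N}\frac{\prob(\mathscr{Q}(\Y)>R)}{n}\le\frac2{\log(R/2)}.
\]
Hence, if $g_N=o(\log N)$ and $0<R_n\to\infty$, the test that rejects when $\mathscr{M}(\Y)>\hat c_n$ or $\mathscr{Q}(\Y)>R_n$ satisfies~\eqref{eq:mean} for each such error sequence. Under $\mathcal{H}_1$, it rejects whenever
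\[
|\delta_n|\,\tau_n(n-\tau_n)/n>(4R_n+1)\,C(\eps_1,\ldots,\eps_n).
\]
\end{theorem}

The left-hand side is the CUSUM-statistic of the signal. So a change is found as soon as it exceeds the CUSUM-statistic of the noise by an arbitrarily slowly growing factor.

\subsection{Limits of changepoint detection}

Two restrictions remain: the exceptional set in Theorem~\ref{thm:null}, and the need for more than ergodicity when $\sigma$ varies. Neither can be removed. Call errors \emph{admissible} if they satisfy Assumption~E and have moments of all orders.

\begin{theorem}[Sharpness]\label{thm:sharp}
Let $\phi_n:\R^n\to[0,1]$ be any sequence of tests.
\begin{enumerate}[(a)]
\item Let $\sigma\equiv1$. Suppose that $\E\phi_n(\Y)\to1$ for all admissible errors, all $\mu$, all $\delta_n\equiv\delta\neq0$, and $\tau_n=[n\zeta]$ with any $\zeta\in(0,1)$. Then there are admissible errors such that, under $\mathcal{H}_0$ with $\mu=0$ and for every $\beta\in(0,1)$, the set $\{n:\E\phi_n(\Y)>\beta\}$ has positive upper natural density and a divergent sum of reciprocals.
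\item Let $\sigma(t)=1+\ind\{t>1/2\}$, and suppose the same consistency for $\zeta=1/2$ only. Then there are admissible errors such that, under $\mathcal{H}_0$ with $\mu=0$,
\[
\limsup_{N\to\infty}\frac1{\log N}\sum_{n\le N}\frac{\E\phi_n(\Y)}n=1.
\]
\end{enumerate}
\end{theorem}

Part (a) is a quantitative form of the known impossibility, and its proof follows the strategy of \citet{Ryabko2010} of misleading the test infinitely often. Together with Theorems~\ref{thm:null} and~\ref{thm:alt}, it settles the size of the exceptional set: its measure must diverge, but may do so as slowly as one wishes.

\section{Conclusions}\label{sec:con}

Changepoint detection needs no assumption on dependence once a sparse set of sample sizes is conceded. A single test keeps its level for all stationary errors outside that set and is consistent for all integrable ergodic errors. It is also asymptotically exact in the models for which specialized tests were designed. Since Theorem~\ref{thm:null} holds for every statistic, it applies to any other null hypothesis under which the data are stationary.

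The results have clear limits. The exceptional set depends on the process, so the theorem does not certify a particular sample size. The bound $g_N$ grows faster than exponentially in $K_N$ and is uninformative for samples of realistic length. We do not know whether this dependence can be made polynomial. The sequences $K_n$ and $L_n$ do not affect the first-order limits, but they will matter in finite samples, where the margin and the maximum make the test cautious. We have not carried out a numerical study.

\appendix
\section{Appendix}

\subsection{Auxiliary lemmas}

The first lemma is the core of the argument.

\begin{lemma}\label{lem:key}
Let $K\ge0$ and $M\ge1$ be integers, $r=M^K$, $\beta\ge0$, and let $G\subset\R$ have $K$ elements. Let $T_1,\ldots,T_r$ be real random variables and $x_1,\ldots,x_r$ be random variables with values in $G\cup\{\infty\}$, both adapted to a filtration $\mathcal{F}_1\subset\cdots\subset\mathcal{F}_r$. If
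\begin{equation}\label{eq:forecast}
\prob(T_j>x_i\mid\mathcal{F}_i)\le\beta\quad\mbox{almost surely for all }i<j,
\end{equation}
then $r^{-1}\sum_{j=1}^r\prob(T_j>x_j)\le\beta+K/M$.
\end{lemma}

\begin{proof}
We use induction on $K$. For $K=0$, we have $x_1=\infty$ and the claim is trivial. For $K\ge1$, let $g:=\min G$ and $\rho:=\min\{i:x_i=g\}$, with $\min\emptyset=\infty$. Put $x_i':=x_i$ if $x_i\neq g$ and $x_i':=\infty$ otherwise. The $x_i'$ satisfy~\eqref{eq:forecast} and take values in $(G\setminus\{g\})\cup\{\infty\}$.

Split $\{1,\ldots,r\}$ into $M$ consecutive groups of size $M^{K-1}$. Consider a group $B$ with first element $u$. For $j\in B$,
\[
\{T_j>x_j\}\subset\{\rho<u,\ T_j>g\}\cup\{\rho\in B\}\cup\{\rho\ge u,\ T_j>x_j'\}.
\]
For $i<u$, the event $\{\rho=i\}$ belongs to $\mathcal{F}_i$ and $x_i=g$ on it. By~\eqref{eq:forecast}, the first event on the right has probability at most $\beta\,\prob(\rho<u)$. The event $\{\rho\ge u\}$ belongs to $\mathcal{F}_u$. If it has positive probability, \eqref{eq:forecast} therefore remains true on $B$ after conditioning on it. The induction hypothesis gives
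\[
\sum_{j\in B}\prob(\rho\ge u,\ T_j>x_j')\le|B|\Big(\beta+\frac{K-1}M\Big)\prob(\rho\ge u).
\]
Altogether, $\sum_{j\in B}\prob(T_j>x_j)\le|B|\{\beta+(K-1)/M+\prob(\rho\in B)\}$. Sum over the groups and use $|B|=r/M$ and $\sum_B\prob(\rho\in B)\le1$.
\end{proof}

We record some elementary facts. For $t\in[1,2)$ and $j\ge0$, put $n_j(t):=[2^jt]$. Then $[n_j(t)2^{-l}]=n_{j-l}(t)$ for $l\le j$. Each $n\in[2^j,2^{j+1})$ equals $n_j(t)$ on an interval of length $2^{-j}\ge1/n$. Hence, for any $p_n\ge0$,
\begin{equation}\label{eq:chains}
\sum_{n\le N}\frac{p_n}n\le\int_1^2\sum_{j:\,n_j(t)\le N}p_{n_j(t)}\,\mathrm{d}t.
\end{equation}

Let $D_x(i,j)$ be the uniform distance, on $\{i,\ldots,j\}$, of the cumulative sums of $x$ from the affine functions. It increases with the interval, and $D_x\le C_x\le2D_x$. Write $\bm u_n:=(\sigma(k/n)\eps_k)_{k=1}^n$ and $\kappa_n:=|\delta_n|\tau_n(n-\tau_n)/n$. At $k=\tau_n$, the numerator of $\mathscr{Q}(\Y)$ is at least $\kappa_n-C(\bm u_n)$. The two terms of the denominator do not involve $\mu$ or $\delta_n$, and each is at most $2C(\bm u_n)$. So, if $\kappa_n>C(\bm u_n)$,
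\begin{equation}\label{eq:power}
C(\Y)\ge\kappa_n-C(\bm u_n)\quad\mbox{and}\quad\mathscr{Q}(\Y)\ge\frac{\kappa_n-C(\bm u_n)}{4C(\bm u_n)}.
\end{equation}

Let $\|\cdot\|$ be the supremum norm, $\TV$ the total variation, and $\|v\|_{\BV}:=\|v\|+\TV(v)$. For a step function $w\in\mathsf{D}[0,1]$ with $w(0)=0$, set $I_vw(t):=\sum_{0<s\le t}v(s)\{w(s)-w(s-)\}$. Summation by parts yields
\begin{equation}\label{eq:abel}
\|I_vw\|\le\|v\|_{\BV}\|w\|.
\end{equation}
Thus $I_v$ extends by uniform approximation to all $w\in\mathsf{D}[0,1]$ with $w(0)=0$, and we define $Z_v:=I_vZ$. With $S_k:=\eps_1+\cdots+\eps_k$, inequality~\eqref{eq:abel} gives
\begin{equation}\label{eq:noise}
C(\bm u_n)\le2\|\sigma\|_{\BV}\max_{k\le n}|S_k|.
\end{equation}

Next, let $o_s$ be the variation of $\sigma$ on $[s/n,s/n+1/L_n]\cap[0,1]$ for $0\le s<n$. Under Assumption~V, the mean $\bar o_n$ of the $o_s$ is at most $(1/L_n+1/n)\TV(\sigma)\to0$. Call $s$ \emph{regular} if $o_s\le\bar o_n^{1/2}$ and $\tau_n\notin(s,s+n/L_n)$. The proportion of irregular $s$ tends to zero. For regular $s$ and $b\in\B_n$ with $s+b\le n$,
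\begin{equation}\label{eq:block}
Y_{n,s+j}=\mathrm{const}+\sigma(s/n)\,\tilde\sigma(j/b)\,\eps_{s+j},\quad1\le j\le b,\qquad\tilde\sigma(t):=\frac{\sigma((s+bt)/n)}{\sigma(s/n)},
\end{equation}
and $\|\tilde\sigma-1\|_{\BV}\to0$ uniformly in such $s$ and $b$. Since $n-b+1\ge n/2$, a vanishing proportion of all $s<n$ is also a vanishing proportion of the blocks of each length $b\in\B_n$.

\begin{lemma}\label{lem:P}
Let Assumptions E and V hold, and let $\eta>0$. The proportion of $s<n$ such that $\mathscr{P}(Y_{n,s+1},\ldots,Y_{n,s+b})>\eta$ for some $b\in\B_n$ with $s+b\le n$ tends to zero in probability.
\end{lemma}

\begin{proof}
Let $s$ be regular and $n$ so large that $\|\tilde\sigma-1\|_{\BV}\le1/2$. Put $A_{s,b}:=\max_{j\le b}|S_{s+j}-S_s|$. By~\eqref{eq:abel}, the cumulative sums of $\tilde\sigma(j/b)\eps_{s+j}$ are bounded by $2A_{s,b}$. By~\eqref{eq:block}, the value of $\mathscr{P}$ on the block is thus at most
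\[
F_{s,b}:=4A_{s,b}\Big/\Big(\frac12\sum_{j=1}^b|\eps_{s+j}|-2A_{s,b}\Big)^+.
\]
The ergodic theorem gives $F_{0,b}\to0$ almost surely as $b\to\infty$. Hence $\prob(\sup_{b\ge L_n}F_{s,b}>\eta)$, which does not depend on $s$, tends to zero. Markov's inequality completes the proof.
\end{proof}

The last lemma extends the continuity lemma of \citet{PW2018} to paths with jumps and to estimated weights.

\begin{lemma}\label{lem:cont}
Let $b_n\to\infty$ and $x^{(n)},y^{(n)}\in\R^{b_n}$. Suppose that $w_n(t):=\sum_{j\le b_nt}x_j^{(n)}$ converges to $w$ in $\mathsf{D}[0,1]$ and that $\sum_{j\le b_nt}y_j^{(n)}$ converges uniformly to a Lipschitz function $f$. Let $v$ satisfy Assumption~V, let $\sup_n\|v_n\|_{\BV}<\infty$, and let $E$ be a countable set such that $v_n(t_n)\to v(t)$ whenever $t_n\to t\notin E$. If $w$ is continuous at the points of $E\cup\{1\}$ and has infinite variation on every interval, then
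\[
\mathscr{Q}\Big(\big(v_n(j/b_n)x_j^{(n)}+y_j^{(n)}\big)_{j=1}^{b_n}\Big)\to\mathscr{S}(I_vw+f)<\infty.
\]
\end{lemma}

\begin{proof}
Put $z:=I_vw+f$. We first show that $z$ is affine on no interval. The identity $w=I_{1/v}I_vw$ holds for step functions and hence in general. Suppose that $I_vw$ has finite variation on an interval. Approximate it uniformly by step functions obtained by sampling it along partitions containing the endpoints of that interval. Applying $I_{1/v}$ multiplies their variation by at most $\|1/v\|$, so $w$ has finite variation there, a contradiction. Consequently,
\[
\inf_t\{C_z(0,t)+C_z(t,1)\}>0,
\]
because this sum is at least the distance of $z$ from the affine functions on $[0,1/2]$ or on $[1/2,1]$.

Choose time changes $\lambda_n$ that tend to the identity and satisfy $\|w_n\circ\lambda_n-w\|\to0$. The function $w$ can be approximated uniformly by step functions $w'$ with $w'(0)=0$ and no jumps in $E\cup\{1\}$. For each such $w'$, we have $\|I_{v_n\circ\lambda_n}w'-I_vw'\|\to0$. Together with~\eqref{eq:abel}, this shows that
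\[
(I_{v_n}w_n)\circ\lambda_n=I_{v_n\circ\lambda_n}(w_n\circ\lambda_n)\to I_vw
\]
uniformly, and that $z$ is continuous at one. Let $z_n(t)$ be the sum of the first $k_n(t):=[b_n\lambda_n(t)]$ entries of the vector in the statement. Then $z_n\to z$ and $k_n(t)/b_n\to t$ uniformly.

As $t$ ranges over $[0,1]$, the index $k=k_n(t)$ takes all values $0,\ldots,b_n$. The numerator of $\mathscr{Q}$ at this index converges uniformly to $|z(t)-tz(1)|$. The first term of the denominator converges to $C_z(0,t)$ uniformly in $t\ge\eta$, for each $\eta>0$. For $t\le\eta$, both it and $C_z(0,t)$ are at most $2\sup_{[0,\eta]}|z|+o(1)$, which is small for small $\eta$. So the convergence is uniform on $[0,1]$. The second term is treated in the same way, using the continuity of $z$ at one. The limiting denominator is bounded away from zero, and the claim follows.
\end{proof}

\subsection{Proofs of the main results}

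\begin{proof}[Proof of Theorem~\ref{thm:null}]
Fix $N$ and put $K:=K_N$, $L:=L_N$, $d:=\lceil\log_2(4KL)\rceil$, $M:=2K^2$, and $r:=M^K$. We claim that $\mathcal{E}\cap[L,N]$ contains no sequence $n_1>\cdots>n_r$ with
\begin{equation}\label{eq:nested}
n_{i+1}=[n_i2^{-l_i}]\quad\mbox{for integers }l_i\ge d.
\end{equation}
Suppose that it does. Since $L\le n_j\le n_i/L$ and $L\ge L_{n_i}$, we have $n_j\in\B_{n_i}$ for all $i<j$.

We choose nested windows at random. Let $U_2,\ldots,U_r$ be independent of each other and of $\{X_k\}$, with $U_i$ uniform on $\{0,\ldots,n_{i-1}-n_i\}$. Put
\[
s_i:=U_2+\cdots+U_i\quad(s_1:=0),\qquad X^{(i)}:=(X_{s_i+1},\ldots,X_{s_i+n_i}).
\]
Let $\mathcal{F}_i$ be generated by $\{X_k\}$ and $U_2,\ldots,U_i$. By stationarity, $X^{(i)}$ has the law of $(X_1,\ldots,X_{n_i})$. Let $T_i:=T(X^{(i)})$, and let $\hat q_i$ be the maximum of the subsampling quantiles that Procedure~\ref{alg} computes from $X^{(i)}$. Let $x_i$ be the smallest element of $\{0,1/K,\ldots,(K-1)/K,\infty\}$ that is at least $\hat q_i$.

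If the procedure rejects for $X^{(i)}$, then $1\ge T_i>\hat q_i+1/K$, because $K_{n_i}\le K$. Hence $x_i$ is finite and $x_i<\hat q_i+1/K<T_i$. Therefore,
\begin{equation}\label{eq:toomany}
\prob(T_i>x_i)\ge\pi_{n_i}>\alpha+1/K,\quad i=1,\ldots,r.
\end{equation}

Now let $i<j$. Given $\mathcal{F}_i$, the window $X^{(j)}$ is the block of $X^{(i)}$ with length $n_j$ and offset $U_{i+1}+\cdots+U_j\in\{0,\ldots,n_i-n_j\}$. Since $U_{i+1}$ is uniform and independent of the other summands, each offset has conditional probability at most $1/(n_i-n_{i+1}+1)$. Since $n_j\in\B_{n_i}$ and $x_i\ge\hat q_i$, at most $\alpha n_i$ offsets give a value of $T$ above $x_i$. Using $2^{-d}\le1/(4K)$, we get
\[
\prob(T_j>x_i\mid\mathcal{F}_i)\le\frac{\alpha n_i}{n_i-n_{i+1}}\le\frac\alpha{1-2^{-d}}\le\alpha+\frac1{3K}.
\]
By Lemma~\ref{lem:key}, the mean of the probabilities $\prob(T_i>x_i)$ is at most $\alpha+1/(3K)+1/(2K)$. This contradicts~\eqref{eq:toomany} and proves the claim.

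Fix $t\in[1,2)$ and consider the indices $j$ with $n_j(t)\in\mathcal{E}\cap[1,N]$. At most $d$ of them are smaller than $d$. For the others, $n_j(t)\ge2^d\ge L$. Any $r$ of these in one residue class modulo $d$ would give a sequence as in~\eqref{eq:nested}. So there are at most $d+d(r-1)=g_N$ such indices. Apply~\eqref{eq:chains} with $p_n=\ind\{n\in\mathcal{E}\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alt}]
(a) By~\eqref{eq:noise} and the ergodic theorem, $C(\bm u_n)=o(n)$ almost surely, while $\kappa_n/n\to|\delta|\zeta(1-\zeta)$. Moreover,
\[
\sum_{k=1}^n\Big|Y_{n,k}-\frac1n\sum_{i=1}^nY_{n,i}\Big|\le n|\delta|+2\|\sigma\|\sum_{k=1}^n|\eps_k|.
\]
By~\eqref{eq:power}, we obtain $\mathscr{Q}(\Y)\to\infty$ and
\[
\liminf_{n\to\infty}\mathscr{M}(\Y)\ge\frac12+\frac{|\delta|\zeta(1-\zeta)}{|\delta|+2\|\sigma\|\nu}\quad\mbox{almost surely}.
\]
On the other hand, $h\le1/2$ and Lemma~\ref{lem:P} imply $\prob(\hat c_n>1/2+\eta)\to0$ for each $\eta>0$.

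(b) Some $f_l$ does not have the same expectation under all the $P_i$. By the ergodic theorem, applied in each segment, $n^{-1}\sum_{k\le nt}f_l(Y_{n,k},\ldots,Y_{n,k+d_l-1})$ converges in probability to a piecewise linear function of $t$ that is not linear. (The sum is restricted to $k\le n-d_l+1$.) Hence $\prob(\mathscr{D}(\Y)>c)\to1$ for some $c>0$.

Under each $P_i$, the ergodic theorem and dominated convergence of the series give $\mathscr{D}(X_1,\ldots,X_b)\to0$ almost surely. For all $s$ except a proportion $O(1/L_n)$, the indices in $(s,s+n/L_n]$ lie in one segment. For such $s$ and $\eta>0$,
\[
\prob\Big(\max_{b\in\B_n}\mathscr{D}(Y_{n,s+1},\ldots,Y_{n,s+b})>\eta\Big)\le\max_iP_i\Big(\sup_{b\ge L_n}\mathscr{D}(X_1,\ldots,X_b)>\eta\Big)\to0.
\]
By Markov's inequality, the proportion of $s$ for which this maximum exceeds $\eta$ vanishes in probability. Thus $\hat c_n\toP0$.
\end{proof}

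\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Let $E$ consist of $\zeta$ and the discontinuity points of $\sigma$. Almost surely, $Z$ is continuous at the points of $E\cup\{1\}$. Note that $\max_{k\le n}|S_k|=\Op(a_n)$.

\emph{The full sample.} Let $n\delta_n/a_n\to\gamma$. Use Skorokhod's representation theorem and Lemma~\ref{lem:cont} with $v_n=\sigma$, $x_k^{(n)}=\eps_k/a_n$, and $y_k^{(n)}=\delta_n\ind\{k>\tau_n\}/a_n$. This gives $\mathscr{Q}(\Y)\toD\mathscr{S}(Z_\sigma+\gamma(\cdot-\zeta)^+)$. The numerator of $\mathscr{P}(\Y)$ is $\Op(a_n)$, and its denominator is at least $\inf\sigma\sum_k|\eps_k|-\Op(a_n)$. So $\mathscr{P}(\Y)\toP0$.

If $n|\delta_n|/a_n\to\infty$, then~\eqref{eq:power} and~\eqref{eq:noise} give $h(\mathscr{Q}(\Y))\toP1/2$. Since $h(q_1)$ and $h(q_\sigma)$ are smaller than $1/2$, it remains to prove the convergence of the critical values.

\emph{The estimated shape.} Write $m=m_n$, and call the cell containing $\tau_n/n$ exceptional. By~\eqref{eq:abel}, the cell means of $\sigma(k/n)\eps_k$ are bounded in absolute value by
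\[
\Delta_n:=\frac{2\|\sigma\|_{\BV}\max_{k\le n}|S_k|}{n/m-1}=\Op(ma_n/n).
\]
Hence $|e_k-\sigma(k/n)\eps_k|\le\Delta_n$ outside the exceptional cell. Inside it, the bound is $\Delta_n+|\delta_n|$. Potter's bound for the regularly varying sequence $b/a_b$ gives $(b/a_b)/(n/a_n)\le2(b/n)^{(1-H)/2}$ for $b\in\B_n$ and large $n$. Thus
\begin{equation}\label{eq:Delta}
m\Delta_n\toP0\quad\mbox{and}\quad\max_{b\in\B_n}b\Delta_n/a_b=\Op\big(mL_n^{-(1-H)/2}\big)\toP0.
\end{equation}
Let $A_i$ be the mean of the $|\eps_k|$ in cell $J_i$. Assumption~L(iii) and $m=O(\log\log n)$ yield
\begin{equation}\label{eq:A}
\sum_{i=1}^m|A_i-\nu|\toP0.
\end{equation}
Moreover,
\begin{equation}\label{eq:shat}
|\hat\sigma(i/m)-\nu\sigma(i/m)|\le\|\sigma\||A_i-\nu|+A_i\osc_{J_i}\sigma+\Delta_n+|\delta_n|\ind\{J_i\mbox{ exceptional}\}.
\end{equation}

\emph{The blocks.} Since $\mathsf{D}[0,1]$ is separable, a countable family of bounded Lipschitz functions determines weak convergence. Every subsequence has a further subsequence along which the following hold almost surely: Assumption~L(ii) for this family, Lemma~\ref{lem:P} for rational $\eta$, \eqref{eq:Delta}, and~\eqref{eq:A}. Fix such a subsequence and a realization of the data for which they hold. It suffices to show that $\hat q_{n,b_n}\to h(q_1)$ and $\hat q_{n,b_n}^\star\to h(q_\sigma)$ for every choice of $b_n\in\B_n$.

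Summing~\eqref{eq:shat} over $i$ and using $\sum_i\osc_{J_i}\sigma\le\TV(\sigma)$ shows that $\|\hat\sigma\|_{\BV}$ stays bounded. The same inequality shows that $\hat\sigma(t_n)\to\nu\sigma(t)$ whenever $t_n\to t\notin E$.

Draw $s_n$ uniformly from the regular $s\le n-b_n$ whose block does not meet the exceptional cell. These make up a proportion of all starting points that tends to one. By Assumption~L(i) and~(ii), the random path $Z_{b_n,s_n}$ converges in distribution to $Z$. By Skorokhod's theorem, we may draw the $s_n$ jointly with a copy of $Z$ so that the convergence is almost sure.

Apply Lemma~\ref{lem:cont} with $x_j^{(n)}=\eps_{s_n+j}/a_{b_n}$, $v_n=\tilde\sigma$, $v=1$, and $y^{(n)}=0$. By~\eqref{eq:block}, the value of $\mathscr{Q}$ on the block converges to $\mathscr{S}(Z)$. In view of Lemma~\ref{lem:P}, the empirical law of $\mathscr{M}$ over the blocks converges weakly to the law of $h(\mathscr{S}(Z))$.

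For the weighted blocks, we have
\[
\frac{\hat\sigma(j/b_n)e_{s_n+j}}{a_{b_n}\sigma(s_n/n)}=(\hat\sigma\tilde\sigma)(j/b_n)\,x_j^{(n)}+y_j^{(n)},\qquad\sum_{j=1}^{b_n}|y_j^{(n)}|\le\frac{\|\hat\sigma\|\,b_n\Delta_n}{a_{b_n}\inf\sigma}\to0.
\]
Lemma~\ref{lem:cont} with $v_n=\hat\sigma\tilde\sigma$ and $v=\nu\sigma$ shows that their empirical law of $\mathscr{Q}$ converges weakly to the law of $\mathscr{S}(\nu Z_\sigma)=\mathscr{S}(Z_\sigma)$. Both limiting quantiles are unique, so the empirical quantiles converge to them.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ex}]
Let $v_{n,b}$ be the variance of the average in Assumption~L(ii). By Chebyshev's inequality, part (ii) follows from $\sum_{b\in\B_n}v_{n,b}\to0$. The set $\B_n$ has $O(\log n)$ elements, which decrease geometrically from at most $n/L_n$.

(a) We may take $\gamma<1$. The covariance inequality for bounded mixing variables gives $v_{n,b}=O(b/n+n^{-\gamma})$, so the sum is $O(1/L_n+n^{-\gamma}\log n)$. For (iii), truncate $|\eps_k|$ at $B=n^{\gamma/4}$. The mean of the truncated variables has variance $O(B^2n^{-\gamma})$, and the remainder has expectation $O(B^{1-p})$.

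(b) Put $\eps_k^{(u)}:=\sum_{j<u}\psi_j\xi_{k-j}$. Then
\[
\E|\eps_k-\eps_k^{(u)}|=O\Big(\Big(\sum_{j\ge u}|\psi_j|^p\Big)^{1/p}\Big)=O(u^{H-1}).
\]
For $s>b$, replace $\eps_k$ by $\eps_k^{(s-b)}$ in $Z_{b,s}$. The resulting process is independent of $Z_{b,0}$, and its expected uniform distance from $Z_{b,s}$ is $O((b/(s-b))^{1-H})$. The covariance of $\varphi(Z_{b,0})$ and $\varphi(Z_{b,s})$ is of at most this order. Hence $v_{n,b}=O((b/n)^{1-H})$, and the sum is $O(L_n^{H-1})$.

For (iii), take $u=[\sqrt n]$ and $p'\in(1,p)$. The variables $|\eps_k^{(u)}|$ have bounded moments of order $p'$ and split into $u$ i.i.d.\ subsequences. By the von Bahr--Esseen inequality, their centered mean has $L^1$-norm $O((u/n)^{1-1/p'})$. The approximation error is $O(u^{H-1})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
Let $D(i,j)$ be defined as $D_x(i,j)$, for the two-sided cumulative sums of $\{\eps_k\}$, and put $n':=[n/2]$. For every $k$, either $[0,k]\supset[0,n']$ or $[k,n]\supset[n-n',n]$. All numerators of $\mathscr{Q}(\Y)$ are at most $2D(0,n)$. By stationarity,
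\[
\prob(\mathscr{Q}(\Y)>R)\le\prob\big(D(0,n)>\tfrac R2D(0,n')\big)+\prob\big(D(-n,0)>\tfrac R2D(-n',0)\big).
\]
Fix $t\in[1,2)$ and let $D_j:=D(0,n_j(t))$. This sequence is non-decreasing, and $D_j=O(2^j)$ almost surely by the ergodic theorem. If it vanishes identically, then $D_j>\frac R2D_{j-1}$ never occurs. Otherwise, let $j_0$ be the first index with $D_{j_0}>0$. For $J\ge j_0$,
\[
\#\{j\le J:D_j>\tfrac R2D_{j-1}\}\le1+\frac{\log(D_J/D_{j_0})}{\log(R/2)}\le\frac{J\log2}{\log(R/2)}+O(1).
\]
The same holds for $D(-n_j(t),0)$. Take $J=[\log_2N]$ and divide by $\log N$. Inequality~\eqref{eq:chains} and Fatou's lemma for bounded sequences give the first assertion. Combining it, for $R\to\infty$, with Theorem~\ref{thm:null} gives~\eqref{eq:mean}. The last assertion follows from~\eqref{eq:power}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let the $\xi_k$ be i.i.d.\ standard normal and the $U_j$ be i.i.d.\ uniform on $[0,1]$, all independent. Define the square waves $W_k^{(j)}:=\operatorname{sign}\sin\{2\pi(U_j+k\theta_j)\}$ and
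\[
\eps_k^{(j)}:=\xi_k+\sum_{i=1}^j\eta_iW_k^{(i)},\qquad\eps_k:=\xi_k+\sum_{i=1}^\infty\eta_iW_k^{(i)}.
\]
We choose $\eta_j$, $\theta_j$, and increasing integers $N_j$ recursively, with $\eta_1=1$, $\eta_{j+1}=\min\{\eta_j/2,1/(j\sqrt{N_j})\}$, and with $1,\theta_1,\theta_2,\ldots$ rationally independent. Then all these sequences are admissible, since they are factors of the product of an i.i.d.\ sequence and an ergodic rotation.

We have $|\eps_k-\eps_k^{(j)}|\le2\eta_{j+1}$. Conditioning on the waves and comparing normal laws shows that $(\eps_k)_{k\le N_j}$ and $(\eps_k^{(j)})_{k\le N_j}$ are within $1/j$ in total variation. Also, the law of $(W_k^{(j)})_{k\le N_j}$ is continuous in $\theta_j$ with respect to total variation. We may thus compute with any convenient value of $\theta_j$ and then perturb it to obtain rational independence, at a further cost of $1/j$.

(a) Consider the errors $\eps^{(j-1)}$ with $\mu=s\eta_j$, $\delta=-2s\eta_j$, and $\tau_n=[n\zeta]$. Average the power over $s=\pm1$ and over $\zeta\in(0,1)$. By dominated convergence, this average exceeds $1-1/j$ for all $n\ge N_j/2$, if $N_j$ is large enough. Take $\theta_j=1/(2N_j)$ and $n\le N_j$. For $s=\pm1$ and $0\le\tau<n$, the vector $(W_k^{(j)})_{k\le n}$ equals $s$ up to time $\tau$ and $-s$ afterwards with probability at least $1/(2N_j)$. Hence, under $\mathcal{H}_0$ with errors $\eps$,
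\[
\E\phi_n(\Y)\ge\frac n{N_j}\Big(1-\frac1j\Big)-\frac2j,\qquad N_j/2\le n\le N_j.
\]
For large $j$, this exceeds $\beta$ on the whole interval $[(1+\beta)N_j/2,N_j]$. Both claims follow.

(b) For $s=\pm1$, the observations $\sigma(k/n)(\eps_k^{(j-1)}+s\eta_j)$ follow model~\eqref{eq:model} with $\mu=\delta=s\eta_j$ and $\tau_n=[n/2]$. Choose $N_j'>N_{j-1}$, where $N_0:=1$, such that the power exceeds $1-1/j$ for both signs and all $n\ge N_j'$. Put $N_j:=(N_j')^j$ and take $\theta_j=0$, so that $W^{(j)}$ is constant. Under $\mathcal{H}_0$ with errors $\eps$, we get $\E\phi_n(\Y)\ge1-3/j$ for $N_j^{1/j}\le n\le N_j$. Let $N=N_j\to\infty$.
\end{proof}

\end{document}
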